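\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\RP{\mathbb{RP}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Crit{Crit}
\DeclareMathOperator\Area{Area}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Almost round three-spheres with exactly five\\ embedded minimal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct real analytic metrics on $\S^3$, arbitrarily close to the round one, that have
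exactly five embedded minimal tori. Hence the lower bound conjectured by B.~White,
and proved by Chu and Li for positive Ricci curvature, is optimal.
\end{abstract}

\section{Introduction}

Let $g$ be a Riemannian metric on the sphere $\S^3$. A closed surface $\Sigma\subset\S^3$ is
{\em minimal} if it is a critical point of the area, that is, if its mean curvature satisfies
\begin{equation}
\label{eq:problem}
H_g(\Sigma)=0 .
\end{equation}
We denote by $\mathcal N(g)$ the number of embedded tori that solve (\ref{eq:problem}).

White proved that $\mathcal N(g)\ge1$ if $g$ has positive Ricci curvature. He conjectured that
$\mathcal N(g)\ge 5$ for every metric, and verified this near the round metric $g_0$, see \cite{W89,W91}.
Chu and Li \cite{CL} proved the conjecture for all metrics of positive Ricci curvature. If in addition
$g$ is bumpy, meaning that all its closed minimal surfaces are nondegenerate, then
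$\mathcal N(g)\ge 9$ by a theorem of Li and Wang \cite{LW}.
Both numbers come from the round sphere. By Brendle's theorem \cite{Br}, its embedded minimal tori are the
Clifford tori, and these form a manifold
$$
\cS\cong\RP^2\times\RP^2 .
$$
Five is the Lusternik--Schnirelmann bound for the number of critical points of a function on $\cS$, and nine is the Morse bound.

For minimal spheres the two bounds coincide. Four spheres exist if the metric is bumpy or has positive Ricci
curvature \cite{WZ}, and White \cite{W91} found metrics with exactly four. For tori it has remained open,
to the best of our knowledge, whether five is the right number; we know of no earlier example with
$\mathcal N(g)<9$. Our main result settles this question.

\begin{Theorem}
\label{T:main}
There exist real analytic metrics $g_\eps$ on $\S^3$, defined for small $\eps>0$ and converging smoothly to
$g_0$ as $\eps\to0$, such that $(\S^3,g_\eps)$ contains exactly five embedded minimal tori.

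Moreover, the metrics can be chosen so that $(\S^3,g_\eps)$ contains exactly four embedded minimal spheres.
\end{Theorem}

Together with \cite{CL}, this shows that the minimum of $\mathcal N$ over the metrics of positive Ricci curvature equals five.

\medskip

The Clifford tori that survive a perturbation $g_0+\eps h$ are selected by the Melnikov function
\begin{equation}
\label{eq:Mel}
F^h(T)=\frac12\int_T\tr_T h~,\qquad F^h:\cS\to\R ,
\end{equation}
where $\tr_Th$ is the trace of the symmetric tensor $h$ on the tangent planes of $T$.

Every closed connected $4$-manifold carries a function with at most five critical points \cite{Ta}, but two
obstacles prevent us from using this fact. First, $F^h$ depends on four variables and $h$ on three, so most functions are
not Melnikov functions. Indeed, if $V_l$ is the space of spherical harmonics of degree $l$ on $\S^2$, then $F^h$ has
no component in $V_j\otimes V_l$ for $|j-l|>2$ (Remark \ref{R:range}). Second, a function on $\cS$ with five
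critical points has degenerate ones, and these may split under the terms of order $\eps^2$.
The next definition takes care of both issues.

\bigskip
\noindent{\bf Definition}
{\em Let $\cB$ be the linear span of the spaces $V_j\otimes V_l$ with $j,l$ even and $|j-l|\le2$.
A function $f\in C^\infty(\cS)$ is {\em admissible} if it belongs to the closure of $\cB$ in $C^4(\cS)$.
It has {\em critical points of order at most three} if its critical set $\Crit f$ is finite and
$$|\nabla f|\ge c\,\dist(\,\cdot\,,\Crit f)^3\quad\text{on $\cS$, for some $c>0$.}$$}

\begin{Theorem}
\label{T:realize}
Let $f$ be an admissible function having critical points of order at most three. Then there exist real analytic metrics
$g_\eps$, converging smoothly to $g_0$ as $\eps\to0^+$, such that $\mathcal N(g_\eps)=\#\Crit f$.
The embedded minimal tori of $g_\eps$ converge smoothly to the Clifford tori in $\Crit f$.
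\end{Theorem}

\begin{Theorem}
\label{T:five}
There exists an admissible function having exactly five critical points, of order at most three.
\end{Theorem}

The proof of Theorem \ref{T:realize} follows the scheme that Musina and Zuddas \cite{MZ} used for loops of almost constant curvature
in the hyperbolic plane. The isometries generate a nondegenerate manifold of solutions, a Lyapunov--Schmidt
reduction turns the equation into the search for critical points of a function on that manifold, and the leading term of this function is an explicit
integral of the perturbation. In \cite{MZ} the perturbation is given, and a stable critical point yields a solution. We go in the opposite
direction: we choose the function first, and then tune the perturbation so that no additional solution appears.
The variational reduction goes back to \cite{AB}, see also \cite{Ye}; for minimal submanifolds it is due to White \cite{W91}.
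The use of a gradient inequality to make finitely many derivatives sufficient is classical, see \cite{Kuo}.

The main new step is Theorem \ref{T:five}. We start from a Morse function with nine critical points, whose
critical levels contain $1,2,3,2,1$ points. Although admissible functions obey a rigid linear constraint, there are many of them supported in
thin tubes around the graph of an isometry of $\RP^2$. On such a graph the critical points correspond to eigenvectors of a matrix.
We merge those on the same level by deforming the matrix to a nilpotent one, and
a slowly varying cut-off avoids the creation of new ones. Three graphs suffice.

Sections \ref{S:prel} and \ref{S:unperturbed} contain the notation and the study of the round sphere. Theorem \ref{T:five} is proved in
Section \ref{S:Mel}, and Theorem \ref{T:realize} in Section \ref{S:perturbed}. The simpler count of minimal spheres is carried out in the appendix.

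\section{Notation and preliminaries}
\label{S:prel}

We write $e_1,e_2,e_3$ for the canonical basis of $\R^3$. Integrals over surfaces refer to the round metric.

\paragraph{The quaternionic model}~\\
We regard $\S^3$ as the group of unit quaternions and $\R^3$ as the space of imaginary quaternions. For $a,b\in\S^2$ we put
$$
T_{a,b}=\{q\in\S^3~|~a\cdot(qb\bar q)=0\}.
$$
If $q=z+w\,{\bf j}$ with $z,w$ complex, then
\begin{equation}
\label{eq:hopf}
q\,{\bf i}\,\bar q=(|z|^2-|w|^2)\,{\bf i}-2{\bf i}zw\,{\bf j}~,\qquad
\bar q\,{\bf i}\,q=(|z|^2-|w|^2)\,{\bf i}+2{\bf i}\bar zw\,{\bf j}.
\end{equation}
Thus $T_{{\bf i},{\bf i}}=\{|z|=|w|\}$. A {\em Clifford torus} is the image of this surface under an isometry.

\paragraph{Isometries of $\S^3$}~\\
The group $SO(4)$ consists of the maps $q\mapsto\alpha q\bar\beta$ with $\alpha,\beta\in\S^3$. Such a map sends
$T_{a,b}$ to $T_{\alpha a\bar\alpha,\,\beta b\bar\beta}$. The reflection $q\mapsto\bar q$ sends $T_{a,b}$ to $T_{b,a}$.

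\paragraph{Function spaces}~\\
We identify functions on $\RP^2\times\RP^2$ with functions $f(a,b)$ on $\S^2\times\S^2$ that are even in $a$ and in $b$.
The spaces $V_j\otimes V_l$, with $j,l$ even, are absolutely irreducible and pairwise inequivalent representations of $SO(4)$. Their
sum is dense in $L^2(\RP^2\times\RP^2)$.

\subsection{The variational approach}

Let $T$ be a closed embedded surface. For a small section $\f$ of its normal bundle we denote by $T_\f$ the graph of $\f$,
defined via the round exponential map. We introduce the normal section $J_g(T,\f)$ by
\begin{equation}
\label{eq:J}
\frac{d}{ds}\Big|_{s=0}\Area_g(T_{\f+s\psi})=\int_T J_g(T,\f)\cdot\psi\qquad\text{for every $\psi$.}
\end{equation}
Then $J_g(T,\cdot)$ is a quasilinear elliptic operator, smooth from a neighborhood of $0$ in $C^{2,1/2}$ to $C^{0,1/2}$.
It vanishes at $\f$ if and only if $T_\f$ is minimal for $g$.

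\subsection{Compactness and uniqueness results}

We use two known facts. The first one is the Choi--Schoen theorem \cite{CS}; for varying metrics see \cite{An,W89}.

\begin{Proposition}
\label{P:CS}
Let $g_n\to g_0$ smoothly, and let $\Sigma_n$ be closed embedded minimal surfaces in $(\S^3,g_n)$ of a fixed genus. Then a subsequence
converges smoothly, with multiplicity one, to an embedded minimal surface of the same genus in $(\S^3,g_0)$.
\end{Proposition}

\begin{Proposition}[\cite{Br}, \cite{Al}]
\label{P:unique}
In $(\S^3,g_0)$, every embedded minimal torus is a Clifford torus, and every minimal sphere is a great sphere.
\end{Proposition}

\section{The unperturbed problem}
\label{S:unperturbed}

Let $\cS$ be the set of embedded minimal tori in $(\S^3,g_0)$.

\begin{Lemma}
The map $(a,b)\mapsto T_{a,b}$ induces a bijection $\RP^2\times\RP^2\to\cS$.
\end{Lemma}

\proof
The family $\{T_{a,b}\}$ is the orbit of $T_{{\bf i},{\bf i}}$ under the isometry group, so it equals $\cS$ by Proposition \ref{P:unique}.
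A Clifford torus determines its two axial planes, hence it determines the quadratic form $q\mapsto a\cdot(qb\bar q)$ up to sign.
This form determines $a\otimes b$, because rotations span the space of $3\times3$ matrices.
\QED

From now on we identify $\cS$ with $\RP^2\times\RP^2$.

\paragraph{The linearized problem}~\\
A tangent vector to $\cS$ at $T$ gives a normal velocity field along $T$. We denote by $\mathcal K_T$ the space of these fields, and by
$\mathcal K_T^\perp$ its $L^2$-orthogonal. Let $L_T$ be the differential of $J_{g_0}(T,\cdot)$ at $0$.

\begin{Lemma}[Nondegeneracy]
\label{L:nondegen}
Let $T\in\cS$. The following facts hold.
\begin{itemize}
\item[$i)$] $\mathcal K_T=\ker L_T$, and this space has dimension four;
\item[$ii)$] $L_T:C^{2,1/2}\cap\mathcal K_T^\perp\to C^{0,1/2}\cap\mathcal K_T^\perp$ is an isomorphism.
\end{itemize}
\end{Lemma}

\proof
We may take $T=T_{{\bf i},{\bf i}}$, with coordinates $(z,w)=(e^{is},e^{it})/\sqrt2$. The second fundamental form has squared norm $2$, and
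the Ricci curvature is $2$. Therefore
$$L_T=-\Delta_T-4=-2(\partial_s^2+\partial_t^2)-4,$$
whose kernel is spanned by the real and imaginary parts of $e^{i(t\pm s)}$. The normal velocity associated with a tangent vector $(a',b')$ is
a fixed nonzero multiple of $a'\cdot(q{\bf i}\bar q)+b'\cdot(\bar q{\bf i}q)$. By (\ref{eq:hopf}) these functions span the same space.
Claim $ii)$ follows, since $L_T$ is elliptic and self-adjoint.
\QED

\section{The Melnikov function}
\label{S:Mel}

\subsection{Admissible functions}

\begin{Lemma}
\label{L:range}
For every $f\in\cB$ there is a real analytic symmetric tensor $h$ on $\S^3$ such that $F^h=f$.
\end{Lemma}

\proof
The group $SO(4)$ acts transitively on the pairs $(q,T)$ with $q\in T\in\cS$. We apply Fubini's theorem on this manifold, with its invariant measure, and find that
\begin{equation}
\label{eq:adjoint}
\int_\cS f\,F^h=\int_{\S^3}\langle h,h^f\rangle .
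\end{equation}
Here $h^f(q)$ is, up to a positive constant, the average of $f(T)$ times the orthogonal projection onto $T_qT$, taken over the tori $T\ni q$.
We have $1\in T_{a,b}$ if and only if $a\perp b$, and then $\nu=a\times b$ is a unit normal at $1$. Hence
$$
h^f(1)=c\int_{SO(3)}f(a,b)\,\big({\rm Id}-\nu\otimes\nu\big),\qquad c>0,
$$
the integral being taken over the frames $(a,b,\nu)$.

Let $f\in V_j\otimes V_l$. Since $f\mapsto h^f$ is equivariant, $h^f$ lies in a finite dimensional invariant space of tensors, and so it is real analytic.
By Schur's lemma, $F^{h^f}=\kappa_{jl}f$ for a constant $\kappa_{jl}$. By (\ref{eq:adjoint}), $\kappa_{jl}>0$ unless $h^f=0$ for every
$f\in V_j\otimes V_l$. In view of the symmetry $a\leftrightarrow b$, it remains to exclude this for $j=l$ and $j=l+2$. We may use complex valued functions.

Put $\zeta=(1,i,0)$ and $f=(a\cdot\zeta)^j(b\cdot\bar\zeta)^l$. If the frame is uniformly distributed, the vector $(a\cdot\zeta,b\cdot\zeta,\nu\cdot\zeta)$
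is uniformly distributed among the complex null vectors of length $\sqrt2$. So it has the same law as
$$\big(2zw,~z^2-w^2,~i(z^2+w^2)\big),\qquad (z,w)\in\S^3 .$$
Distinct monomials in $z,w$ are orthogonal in $L^2(\S^3)$. Thus, for $j=l$, the trace of $h^f(1)$ is a nonzero multiple of the coefficient of $(zw)^l$ in
$(z^2-w^2)^l$, which is $\pm\binom{l}{l/2}$. For $j=l+2$, the number $h^f(1)(\bar\zeta,\bar\zeta)$ is a nonzero multiple of the coefficient of $(zw)^{l+2}$ in
$(z^2-w^2)^l(z^2+w^2)^2$, which is
$$\pm2\Big(\binom{l}{l/2}-\binom{l}{l/2+1}\Big)\neq0 .$$
The proof is complete.
\QED

\begin{Remark}
\label{R:range}
Conversely, trivialize $T\S^3$ by right translations. By the Peter--Weyl theorem and the Clebsch--Gordan rule, the space of symmetric tensors contains
no copy of $V_j\otimes V_l$ with $|j-l|>2$. Hence no $F^h$ has a component in such a space. This constraint is analogous to John's equation for
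the X-ray transform \cite{Jo}.
\end{Remark}

\begin{Lemma}
\label{L:examples}
Let $R\in O(3)$ and $G\in C^\infty([-1,1])$. The function $Q(a,b)\,G(a\cdot Rb)$ is admissible in each of the following cases:
\begin{itemize}
\item[$i)$] $G$ is even, and $Q$ is a quadratic form in $a$ alone or in $b$ alone;
\item[$ii)$] $G$ is odd, and $Q$ is bilinear in $a,b$.
\end{itemize}
\end{Lemma}

\proof
By approximation we can assume that $G$ is a Legendre polynomial, of degree $l$. Then $G(a\cdot Rb)\in V_l\otimes V_l$ by the addition theorem.
Multiplication by a linear form maps $V_l$ into $V_{l-1}\oplus V_{l+1}$, so the product belongs to $\cB$.
\QED

\begin{Lemma}
\label{L:jets}
Let $p_1,\dots,p_n\in\cS$ be distinct points. There is a function in $\cB$ having arbitrarily prescribed $3$-jets at $p_1,\dots,p_n$.
\end{Lemma}

\proof
The jets of the functions in $\cB$ form a finite dimensional, hence closed, space. So we may use any admissible function. It suffices to prescribe the jet at
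$p_1$ with a function vanishing near the other points. Fix representatives $p_i=(a^i,b^i)$ and write $u_R(a,b)=a\cdot Rb$.

For $i\neq1$ the analytic function $R\mapsto u_R(p_1)^2-u_R(p_i)^2$ does not vanish identically on $SO(3)$. Otherwise every rotation taking $b^1$ to $a^1$ would take
$b^i$ to $\pm a^i$, and this forces $p_i=p_1$. Hence the set
$$
\mathcal O=\{R\in SO(3)~|~0<u_R(p_1)<1,~~|u_R(p_i)|\neq u_R(p_1)\text{ for }i\neq1\}
$$
is open and nonempty. The differentials $du_R(p_1)$, $R\in\mathcal O$, span the cotangent space. In fact, if they all vanish on $(a',b')$, then by analyticity
$a'\cdot Rb^1+a^1\cdot Rb'=0$ for all rotations $R$. Thus $a'\otimes b^1+a^1\otimes b'=0$, and $a'=b'=0$.

Let $R\in\mathcal O$ and $u_*=u_R(p_1)$. Take an even function and an odd function of $u$, both equal to $u-u_*$ near $u_*$ and to zero near the points $\pm u_R(p_i)$, $i\ne1$.
By Lemma \ref{L:examples}, for every quadratic form $Q$ on $\R^6$ there is an admissible function that equals $Q\,(u_R-u_*)$ near $(a^1,b^1)$ and vanishes near the other points.

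Quadratic forms on $\R^6$ realize all $2$-jets on $\S^2\times\S^2$ at a given point. For instance, at $(e_3,e_3)$ one uses
$a_3^2$, $a_3a_i$, $b_3b_j$, $a_ia_j$, $a_ib_j$, $b_ib_j$ with $i,j\le2$. Letting $R$ vary, we therefore obtain all $3$-jets that vanish at $p_1$.
The constant jet is given by an even function of $u_R$ that equals $1$ near $u_*$ and vanishes near the points $\pm u_R(p_i)$, $i\neq1$.
\QED

\subsection{A function with five critical points}

Fix a smooth, convex, nonincreasing function $\tau_0$ on $[0,\infty)$ with $\tau_0(0)=1$ and $\tau_0=0$ on $[1,\infty)$. For an integer $N\ge1$ we put
$$
\tau(s)=\frac1N\sum_{i=N}^{2N-1}\tau_0(2^is),\qquad \Lambda=-\tau'(0)>0,
$$
and we let $G$ be the odd function on $[-1,1]$ such that $G(u)=\tau(1-u)$ for $u\ge0$. For $u\in[0,1]$ we write
$$
t=G(u)\in[0,1],\qquad \eta=(1-u)\,G'(u).
$$
The function $\tau$ is convex and vanishes on $[2^{-N},\infty)$. Summing a geometric series we also get $s|\tau'(s)|\le 2|\tau_0'(0)|/N$. Therefore
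\begin{equation}
\label{eq:cutoff}
0\le\eta\le\min\Big\{\frac CN,\,1-t\Big\}~,\qquad 1-t\ge\min\{1,\,2^N(1-u)\}.
\end{equation}
Here and below, $C$ denotes constants that do not depend on $N$.

Next we introduce the bilinear forms
$$
\begin{array}{ll}
u_-=a_1b_2+a_2b_1+a_3b_3,\quad& d_-=a_1b_1-a_2b_2,\\[2pt]
u_0\,=a_1b_3+a_2b_2+a_3b_1,& d_0\,=\sqrt2\,(a_2b_3+a_3b_2-a_1b_2-a_2b_1),\\[2pt]
u_+=a_1b_1+a_2b_3+a_3b_2,& d_+=a_2b_2-a_3b_3,
\end{array}
$$
and the functions
\begin{equation}
\label{eq:f}
f_*=a_3^2-a_1^2+b_3^2-b_1^2~,\qquad
f_N=f_*+G(u_-)\,d_-+G(u_0)\,d_0+G(u_+)\,d_+ .
\end{equation}
We have $u_\iota=a\cdot R_\iota b$ for $\iota\in\{-,0,+\}$, where $R_-,R_0,R_+$ are the matrices of the transpositions $(12)$, $(13)$, $(23)$.
Hence $f_N$ is admissible by Lemma \ref{L:examples}.

The term $G(u_\iota)d_\iota$ is supported in a thin tube around the surface
$$\Gamma_\iota=\{a=\pm R_\iota b\}\subset\cS,$$
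and $d_\iota=0$ on $\Gamma_\iota$. The critical points of $f_*$ are the nine points $(e_i,e_j)$, and each $\Gamma_\iota$ contains three of them.
A cyclic permutation of the coordinates has only one real eigenline. So any two of the three surfaces meet only at the point with $a=b=(1,1,1)/\sqrt3$, which we call $o$.
Notice also that
\begin{equation}
\label{eq:anti}
f_N(R_0a,R_0b)=-f_N(a,b),
\end{equation}
and that this symmetry exchanges $\Gamma_-$ and $\Gamma_+$.

We put $m=1/\sqrt2$ and define five points of $\cS$, all with $a=b$:
$$
\begin{array}{c|ccccc}
&p_{\min}&p_-&p_0&p_+&p_{\max}\\ \hline
a=b&e_1&(m,m,0)&(\frac12,-m,\frac12)&(0,m,m)&e_3
\end{array}
$$

\paragraph{The function $f_N$ near $\Gamma_-$}~\\
Put $c=R_-b$, and choose the sign of $b$ so that $u=a\cdot c$ is close to $1$. Away from the other two tubes we have
\begin{equation}
\label{eq:fminus}
f_N=a_3^2-a_1^2+c_3^2-c_2^2+G(u)\,d~,\qquad d=a_1c_2-a_2c_1 .
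\end{equation}
We write $a=(re^{i\theta},a_3)$, $c=(r'e^{i\theta'},c_3)$, $\sigma=\theta'+\theta$ and $\psi=\theta'-\theta$, so that
$$u=rr'\cos\psi+a_3c_3~,\qquad d=rr'\sin\psi .$$
On the torus $a_3=c_3=0$, formula (\ref{eq:fminus}) becomes
\begin{equation}
\label{eq:torus}
f_N=-1+\sin\psi\,\big(G(\cos\psi)-\sin\sigma\big).
\end{equation}

\paragraph{The function $f_N$ near $\Gamma_0$}~\\
Put $c=R_0b$, again with $u=a\cdot c$ close to $1$. We write
$$a=\cos\rho\;x+y~,\qquad c=\cos\rho\;x-y~,\qquad y=\sin\rho\;v,$$
where $x,v$ are orthonormal. Then $u=\cos2\rho=1-2|y|^2$. Consider the matrices
$$
A=\begin{pmatrix}-1&0&0\\0&0&0\\0&0&1\end{pmatrix},\quad
B=m\begin{pmatrix}0&1&0\\-1&0&1\\0&-1&0\end{pmatrix},\quad
Y=-m\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},
$$
and put $M_t=A+tB$. We have $f_*=a\cdot Aa-c\cdot Ac$ and $d_0=-2\,a\cdot Bc$. Thus, away from the other two tubes,
\begin{equation}
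\label{eq:fzero}
f_N=2\sin2\rho\;\,x\cdot M_tv=4\sqrt{1-|y|^2}\;\,x\cdot M_ty~,\qquad t=G(u).
\end{equation}
Direct computations give
\begin{equation}
\label{eq:sl2}
\det(\lambda-M_t)=\lambda^3-(1-t^2)\lambda~,\qquad [M_t,Y]=B+tA .
\end{equation}
So $M_t$ has simple eigenvalues for $0\le t<1$, while $M_1$ is nilpotent. More precisely, the orthonormal basis
$$x_*=(\tfrac12,-m,\tfrac12),\qquad n_*=(m,0,-m),\qquad v_*=(\tfrac12,m,\tfrac12)$$
satisfies
\begin{equation}
\label{eq:nil}
M_1x_*=-\sqrt2\,n_*,\quad M_1n_*=-\sqrt2\,v_*,\quad M_1v_*=0,\qquad Yx_*=x_*,\quad Yv_*=-v_* .
\end{equation}

We first show that no unwanted critical point appears.

\begin{Lemma}
\label{L:global}
If $N$ is large, then $\Crit f_N\subseteq\{p_{\min},p_-,p_0,p_+,p_{\max}\}$.
\end{Lemma}

\proof
Otherwise there are critical points $p^N$ of $f_N$, different from the five listed points, that converge to some $p\in\cS$ along a sequence $N\to\infty$.
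All quantities below are evaluated at $p^N$, with $N$ large.

If $p$ lies on none of the surfaces $\Gamma_\iota$, then $f_N=f_*$ near $p$. This is impossible, because all the critical points of $f_*$ lie on these surfaces.
By (\ref{eq:anti}), three cases remain.

\medskip
\noindent{\em Case 1: $p=o$.}
Near $\Gamma_\iota$ both $|d_\iota|$ and $|\nabla u_\iota|$ are bounded by $C\sqrt{1-u_\iota}$. So
$|G'(u_\iota)\,d_\iota\nabla u_\iota|\le C/N$ by (\ref{eq:cutoff}). The vector $e_3-e_1$ is tangent to $\S^2$ at $(1,1,1)/\sqrt3$. We differentiate $f_N$ with respect to $a$,
along a vector field that extends it, and get
$$
0=\frac1{\sqrt3}\big(4-G(u_-)-G(u_+)+2\sqrt2\,G(u_0)\big)+o(1)\ge\frac2{\sqrt3}+o(1),
$$
a contradiction.

\medskip
\noindent{\em Case 2: $p\in\Gamma_0\setminus\{o\}$.}
If $y=0$, then (\ref{eq:fzero}) shows that $x\cdot M_1y'=0$ for all $y'\perp x$. So $x$ is an eigenvector of $M_1^\top$. Hence $x=\pm x_*$ and $p^N=p_0$, which is excluded.

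Thus $\rho>0$ and $t<1$. The pair $(x,v)$ is critical for $x\cdot M_tv$ among orthonormal pairs, that is,
\begin{equation}
\label{eq:frame}
M_tv=\alpha x+\beta v~,\qquad M_t^\top x=\beta x+\alpha v~,\qquad\text{where }\alpha=x\cdot M_tv,\ \ \beta\in\R .
\end{equation}
We have $\alpha\neq0$, because a left and a right eigenvector for the same simple eigenvalue cannot be orthogonal.
Put $\gamma=x\cdot Bv$ and $\omega=v\cdot Yv-x\cdot Yx$. From (\ref{eq:frame}) we get $x\cdot[M_t,Y]v=\alpha\omega$. Since $x\cdot Av=\alpha-t\gamma$, the second identity in (\ref{eq:sl2}) gives
\begin{equation}
\label{eq:key}
\frac\gamma\alpha=\frac{\omega-t}{1-t^2}.
\end{equation}
On the other hand, the equation $\partial_\rho f_N=0$ reads
$$u\,\alpha=(1+u)\,\eta\,\gamma .$$
Now $u\to1$, $\eta\ge0$ and $\eta\to0$, so $\gamma/\alpha\to+\infty$. As $\gamma$ and $\omega$ are bounded, it follows that $\alpha\to0$ and, by (\ref{eq:key}), that $t\to1$.
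Passing to the limit in (\ref{eq:frame}) along a subsequence, we find $\beta\to0$, $v\to\pm v_*$ and $x\to\pm x_*$.
Then $\omega-t\to-3$ by (\ref{eq:nil}). Hence the right-hand side of (\ref{eq:key}) is negative, a contradiction.

\medskip
\noindent{\em Case 3: $p\in\Gamma_-\setminus\{o\}$.}
We use (\ref{eq:fminus}) and the vector field
$$Z=\big(a_3(e_3-a_3a),~c_3(e_3-c_3c)\big).$$
Put $S=a_3^2+c_3^2$. Then
$$
Zf_*=2a_3^2(r^2+a_1^2)+2c_3^2(r'^2+c_2^2),\qquad Zd=-Sd,\qquad Zu=S(1-u)-(a_3-c_3)^2 .
$$
Since $(a_3-c_3)^2\le2(1-u)$ and $t+\eta\le1$, we obtain
\begin{equation}
\label{eq:Z}
0=Zf_N\ge2a_3^2r^2+2c_3^2r'^2-S|d|-2\eta|d| .
\end{equation}
If $p=p_{\max}$, then $a_3^2,c_3^2\to1$. As $2|d|\le r^2+r'^2$, the right-hand side of (\ref{eq:Z}) is at least $(1-o(1))(r^2+r'^2)$.
So $p^N=p_{\max}$, which is excluded.

Therefore $r$ and $r'$ tend to a common limit $r_\infty>0$, and we can take $\psi\to0$. In particular $d\to0$. We claim that
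\begin{equation}
\label{eq:claim}
\eta|d|\le CN^{-1/2}S .
\end{equation}
We may assume that $t<1$, since otherwise $\eta=0$. The equations $\partial_\theta f_N=\partial_{\theta'}f_N=0$ are
$$
r^2\sin2\theta=r'^2\sin2\theta'=\Psi~,\qquad \Psi:=t\,rr'\cos\psi-G'(u)\,d^2 .
$$
They imply that
\begin{equation}
\label{eq:angles}
2\sin\sigma\cos\psi=\Psi\,(r^{-2}+r'^{-2})~,\qquad 2\cos\sigma\sin\psi=\Psi\,(r'^{-2}-r^{-2}).
\end{equation}
Both $d^2$ and $(r-r')^2$ are at most $|a-c|^2=2(1-u)$. In particular $0\le G'(u)d^2\le2\eta$, and the first identity in (\ref{eq:angles}) gives
$$
-C\eta\le\sin\sigma\le t\,\Big(1+\frac{(r-r')^2}{2rr'}\Big)\le t+C(1-u).
$$
By (\ref{eq:cutoff}) we have $C(1-u)\le(1-t)/2$ for large $N$. We infer that $\cos^2\sigma\ge(1-t)/2$.
Since $|r^2-r'^2|\le S$, the second identity in (\ref{eq:angles}) now yields $|d|\le CS/\sqrt{1-t}$. Finally,
$\eta\le CN^{-1/2}\sqrt{1-t}$ by (\ref{eq:cutoff}), and (\ref{eq:claim}) is proved.

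From (\ref{eq:Z}) and (\ref{eq:claim}) we get $0\ge(2r_\infty^2-o(1))S$. Hence $a_3=c_3=0$, and $p^N$ is a critical point of (\ref{eq:torus}):
$$
\sin\psi\cos\sigma=0~,\qquad \cos\psi\,(t-\sin\sigma)=(1+\cos\psi)\,\eta .
$$
If $\psi=0$, then $t=1$ and $\eta=0$. So $\sin\sigma=1$ and $p^N=p_-$, which is excluded. If $\psi\neq0$, then $t<1$ and $\sin\sigma=\pm1$.
The left-hand side of the second equation is then either negative or at least $\cos\psi$. The right-hand side is nonnegative and tends to $0$.
This contradiction completes the proof.
\QED

\begin{Lemma}
\label{L:local}
Let $N$ be large and let $p$ be one of the five points. Then $p\in\Crit f_N$, and $|\nabla f_N|\ge c\,\dist(\,\cdot\,,p)^3$ near $p$ for some $c>0$.
\end{Lemma}

\proof
We use an elementary remark. Give weights $w_i\ge w>0$ to local coordinates $z_i$. Assume that the Taylor expansion of $f-f(0)$ begins with a weighted homogeneous polynomial
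of degree $D$ whose only critical point is the origin. With $\varrho=\sum|z_i|^{1/w_i}$, scaling gives $\sum\varrho^{w_i}|\partial_if|\ge c\varrho^D$ near $0$.
Since $|z|\le C\varrho^w$, it follows that
\begin{equation}
\label{eq:loj}
|\nabla f(z)|\ge c\,|z|^{D/w-1}.
\end{equation}
Near each of the five points only one of the three correction terms in (\ref{eq:f}) is nonzero. By (\ref{eq:anti}) it suffices to treat $p_{\max}$, $p_-$ and $p_0$.

Near $p_{\max}$ we have
$$f_N=2-(2a_1^2+2b_1^2-a_1b_1)-(a_2^2+b_2^2+a_2b_2)+\text{terms of higher order},$$
so $p_{\max}$ is a nondegenerate maximum.

Near $p_-$ we give weight $2$ to $\psi$ and to $\tilde\sigma=\sigma-\pi/2$, and weight $3$ to $a_3,c_3$. By (\ref{eq:fminus}) and (\ref{eq:torus}),
$$
f_N=-1+\tfrac32(a_3^2+c_3^2)+\tfrac12\psi\,(\tilde\sigma^2-\Lambda\psi^2)+\text{terms of weight}>6 .
$$
The cubic has three distinct linear factors, so (\ref{eq:loj}) holds with exponent $2$.

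Near $p_0$ we take $x$ proportional to $x_*+\xi_1n_*+\xi_2v_*$, and
$$y=-(\xi_1y_1+\xi_2y_2)\,x_*+y_1n_*+y_2v_* .$$
We give weight $1$ to $\xi_1,y_2$ and weight $2$ to $\xi_2,y_1$. We have
$$M_t=\frac{1+t}2M_1+\frac{1-t}2M_1^\top~,\qquad \frac{1-t}2=\Lambda|y|^2+O(|y|^4).$$
By (\ref{eq:fzero}) and (\ref{eq:nil}), up to terms of weight larger than $4$,
\begin{align*}
-\frac{f_N}{4\sqrt2}&=\xi_2y_1-\xi_1^2y_1-\xi_1\xi_2y_2+\Lambda y_2^2(y_1+\xi_1y_2)\\
&=(y_1-\xi_1y_2)(\xi_2-\xi_1^2+\Lambda y_2^2)+\xi_1y_2\,(2\Lambda y_2^2-\xi_1^2).
\end{align*}
The two factors in the first product can replace $y_1,\xi_2$ as coordinates, and the remaining quartic has four distinct linear factors. Hence the origin is the only critical point of this
polynomial, and (\ref{eq:loj}) holds with exponent $3$.
\QED

\noindent{\bf Proof of Theorem \ref{T:five}.}
Fix $N$ large and take $f=f_N$. The conclusion follows from Lemmas \ref{L:examples}, \ref{L:global} and \ref{L:local}, since $\cS$ is compact.
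\QED

\section{The perturbed problem}
\label{S:perturbed}

Let $h_0,\dots,h_d$ be smooth symmetric tensors on $\S^3$. In this section we study (\ref{eq:problem}) for the metrics
$$
g^\mu=g_0+\sum_{i=0}^d\mu_ih_i~,\qquad \mu\in\R^{d+1}\text{ small}.
$$

\subsection{Finite dimensional reduction}

The next lemma is essentially contained in \cite{W91}. We include the proof because we need to account for all the solutions, and to have smooth dependence on $\mu$.

\begin{Lemma}
\label{L:reduction}
There is a smooth family of embedded tori $T^\mu$, defined for $T\in\cS$ and $\mu$ small, with the following properties.
\begin{itemize}
\item[$i)$] $T^0=T$;
\item[$ii)$] the function $E_\mu(T)=\Area_{g^\mu}(T^\mu)$ is smooth in $(\mu,T)$, and
$$E_0\equiv2\pi^2~,\qquad\partial_{\mu_i}E_\mu\big|_{\mu=0}=F^{h_i};$$
\item[$iii)$] $T^\mu$ is minimal for $g^\mu$ if and only if $T\in\Crit E_\mu$;
\item[$iv)$] $T\mapsto T^\mu$ is injective, and every embedded minimal torus in $(\S^3,g^\mu)$ equals $T^\mu$ for some $T\in\cS$.
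\end{itemize}
\end{Lemma}

\proof
We solve the problem
\begin{equation}
\label{eq:aux}
\f\in\mathcal K_T^\perp~,\qquad J_{g^\mu}(T,\f)\in\mathcal K_T .
\end{equation}
Locally in $\cS$ we can write $T=\Theta(T_0)$, with $\Theta\in SO(4)$ depending smoothly on $T$. Pulling back by $\Theta$, we get a problem on a fixed torus that depends smoothly on finitely many parameters.
We apply Lemma \ref{L:nondegen} and the implicit function theorem, and we use the compactness of $\cS$. For $\mu$ small, (\ref{eq:aux}) has a unique solution $\f(\mu,T)$ in a fixed
neighborhood of $0$ in $C^{2,1/2}$. It depends smoothly on $(\mu,T)$, it vanishes for $\mu=0$, and it is smooth by elliptic regularity. We put $T^\mu=T_{\f(\mu,T)}$.

Claim $i)$ is clear. Since $T$ is minimal for $g_0$, only the variation of the metric contributes to $\partial_{\mu_i}E_\mu$ at $\mu=0$. This contribution is (\ref{eq:Mel}), and $ii)$ follows.

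To prove $iii)$, let $T$ move in $\cS$ with velocity $X\in\mathcal K_T$. Write the corresponding surfaces $T^\mu$ as graphs over the initial torus. Their velocity $\psi_X$ depends linearly on $X$ and smoothly on
$\mu$, and equals $X$ for $\mu=0$. Hence $\|\psi_X-X\|_{L^2}\le C|\mu|\,\|X\|_{L^2}$. Put $J=J_{g^\mu}(T,\f(\mu,T))$. By (\ref{eq:J}),
$$
dE_\mu(T)X=\int_TJ\cdot\psi_X .
$$
If $J=0$, then $T$ is critical. Conversely, since $J\in\mathcal K_T$ we can take $X=J$, and we get $dE_\mu(T)J\ge(1-C|\mu|)\|J\|^2_{L^2}$.

It remains to prove $iv)$. Let $\Sigma$ be a surface that is $C^{2,1/2}$-close to some $T_0\in\cS$. For $T\in\cS$ near $T_0$, write $\Sigma$ as a graph over $T$ and project the graph function onto
$\mathcal K_T$. In a local trivialization this defines a map between four dimensional spaces, which depends continuously on $\Sigma$ in the $C^1$ topology. If $\Sigma=T_0$, the map vanishes at $T_0$ and its
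differential there is $-{\rm Id}$. Hence there is exactly one $T$ in a fixed neighborhood of $T_0$ such that $\Sigma=T_\f$ with $\f\in\mathcal K_T^\perp$. Moreover, $T\to T_0$ and $\f\to0$ as $\Sigma\to T_0$.

This uniqueness property shows that $T\mapsto T^\mu$ is injective for $\mu$ small. Next, let $\mu^n\to0$, and let $\Sigma_n$ be embedded minimal tori for $g^{\mu^n}$. By Propositions \ref{P:CS} and \ref{P:unique}, a subsequence
converges smoothly to a Clifford torus. So $\Sigma_n=(T_n)_{\f_n}$, with $T_n\in\cS$, $\f_n\in\mathcal K_{T_n}^\perp$ and $\f_n\to0$. As $\f_n$ solves (\ref{eq:aux}), we conclude that
$\Sigma_n=T_n^{\mu^n}$ for $n$ large along this subsequence. Thus no sequence of counterexamples to $iv)$ can exist.
\QED

\subsection{Existence results}

\noindent{\bf Proof of Theorem \ref{T:realize}.}
Let $\Crit f=\{p_1,\dots,p_n\}$. For a function $\tilde f$ on $\cS$, we denote by $\mathcal J(\tilde f)\in\R^d$ the collection of its $3$-jets at these points.
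If $\mathcal J(\tilde f)=\mathcal J(f)$, then Taylor's formula gives
$$
|\nabla\tilde f-\nabla f|\le C\,\|\tilde f-f\|_{C^4}\,\dist(\,\cdot\,,\Crit f)^3\quad\text{on $\cS$.}
$$
Since $f$ has critical points of order at most three, there is $\delta>0$ such that
\begin{equation}
\label{eq:rigid}
\mathcal J(\tilde f)=\mathcal J(f),\quad\|\tilde f-f\|_{C^4}<\delta\qquad\Longrightarrow\qquad\Crit\tilde f=\Crit f .
\end{equation}

By Lemma \ref{L:jets} we can choose $\phi_1,\dots,\phi_d\in\cB$ such that $\mathcal J(\phi_1),\dots,\mathcal J(\phi_d)$ is a basis of $\R^d$.
We approximate $f$ in $C^4$ by an element of $\cB$, and we correct the jets with a small combination of the $\phi_i$. This gives $\phi_0\in\cB$ with
$$\mathcal J(\phi_0)=\mathcal J(f)~,\qquad\|\phi_0-f\|_{C^4}<\delta/2 .$$
By Lemma \ref{L:range} there are real analytic tensors $h_i$ such that $F^{h_i}=\phi_i$, for $i=0,\dots,d$.

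We apply Lemma \ref{L:reduction} with $\mu=(\eps,\eps\lambda)$ and $\lambda\in\R^d$. By $ii)$, the function
$$
\Phi_{\eps,\lambda}=\frac1\eps\big(E_{(\eps,\eps\lambda)}-2\pi^2\big)
$$
extends smoothly to $\eps=0$, with $\Phi_{0,\lambda}=\phi_0+\sum_{i=1}^d\lambda_i\phi_i$. The equation
$$\mathcal J(\Phi_{\eps,\lambda})=\mathcal J(f)$$
holds at $(\eps,\lambda)=(0,0)$, where its differential with respect to $\lambda$ is invertible. The implicit function theorem provides a solution $\lambda(\eps)$ that tends to $0$ as $\eps\to0$.
Then $\Phi_{\eps,\lambda(\eps)}\to\phi_0$ in $C^4$. By (\ref{eq:rigid}), for small $\eps>0$ the critical points of $\Phi_{\eps,\lambda(\eps)}$ are precisely $p_1,\dots,p_n$.

We put
\begin{equation}
\label{eq:geps}
g_\eps=g_0+\eps\Big(h_0+\sum_{i=1}^d\lambda_i(\eps)h_i\Big).
\end{equation}
By $iii)$ and $iv)$ in Lemma \ref{L:reduction}, this metric has exactly $n$ embedded minimal tori. They converge to the Clifford tori $p_1,\dots,p_n$ by $i)$.
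\QED

\noindent{\bf Proof of Theorem \ref{T:main}.}
The first statement follows from Theorems \ref{T:realize} and \ref{T:five}. The second one follows from Theorem \ref{T:spheres} below.
\QED

\begin{Remark}
If we drop the term $G(u_\iota)d_\iota$ from (\ref{eq:f}), then the three nondegenerate critical points of $f_*$ on $\Gamma_\iota$ survive, and the rest of the argument is unchanged.
Dropping $\iota=0$ adds two critical points, and dropping $\iota=+$ or $\iota=-$ adds one. So $\mathcal N$ takes each of the values $5,6,7,8,9$ in every neighborhood of $g_0$.
\end{Remark}

\appendix

\section{Minimal spheres}

In (\ref{eq:geps}) we are free to add to $h_0$ any analytic tensor whose Melnikov function vanishes on $\cS$. We use this freedom to control the minimal spheres, by means of an ellipsoidal perturbation.

\begin{Theorem}
\label{T:spheres}
The metrics $g_\eps$ in Theorem \ref{T:realize} can be chosen so that $(\S^3,g_\eps)$ contains exactly four embedded minimal spheres.
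\end{Theorem}

\proof
The great spheres $\S^3\cap\xi^\perp$, $|\xi|=1$, form a manifold $\cS'\cong\RP^3$. Their Jacobi operator is $-\Delta-2$. Its kernel consists of the linear functions, which are the normal velocities of curves in $\cS'$.
Thus Lemma \ref{L:nondegen} holds for $\cS'$, with a kernel of dimension three. The proof of Lemma \ref{L:reduction} uses only this fact and Propositions \ref{P:CS} and \ref{P:unique}. So it applies to spheres, with $4\pi$ in place of $2\pi^2$.
We denote by $\widetilde F^h$ the function (\ref{eq:Mel}) on $\cS'$.

Let $Q$ be a traceless quadratic form on $\R^4$ with distinct eigenvalues, and put $h_*=Q\,g_0$. The mean value of $q\otimes q$ on a Clifford torus is $\frac14{\rm Id}$. Its mean value on $\S^3\cap\xi^\perp$ is
$\frac13({\rm Id}-\xi\otimes\xi)$. Hence
$$
F^{h_*}=0\ \text{ on $\cS$},\qquad \widetilde F^{h_*}(\xi)=-\frac{4\pi}3\,Q(\xi)\ \text{ on $\cS'$}.
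$$
The second function has exactly four critical points on $\RP^3$, all nondegenerate. The same is true for $\widetilde F^{h_0+\ell h_*}$, provided that the constant $\ell$ is large enough.

We fix such an $\ell$, and we replace $h_0$ with $h_0+\ell h_*$ in the proof of Theorem \ref{T:realize}. This leaves $F^{h_0}$ unchanged. The reduced area on $\cS'$ is then
$$4\pi+\eps\big(\widetilde F^{h_0+\ell h_*}+o(1)\big)\qquad\text{in $C^2(\cS')$, as $\eps\to0$.}$$
It has exactly four critical points for small $\eps>0$, and these correspond bijectively to the embedded minimal spheres of $g_\eps$.
\QED

\footnotesize
\begin{thebibliography}{99}

\bibitem{Al} F. J. Almgren, Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem, {\em Ann. of Math.} {\bf 84} (1966), 277--292.

\bibitem{AB} A. Ambrosetti and M. Badiale, Variational perturbative methods and bifurcation of bound states from the essential spectrum, {\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 128} (1998), 1131--1161.

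\bibitem{An} M. T. Anderson, Curvature estimates for minimal surfaces in $3$-manifolds, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 18} (1985), 89--105.

\bibitem{Br} S. Brendle, Embedded minimal tori in $S^3$ and the Lawson conjecture, {\em Acta Math.} {\bf 211} (2013), 177--190.

\bibitem{CS} H. I. Choi and R. Schoen, The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature, {\em Invent. Math.} {\bf 81} (1985), 387--394.

\bibitem{CL} A. C.-P. Chu and Y. Li, Existence of 5 minimal tori in 3-spheres of positive Ricci curvature, arXiv preprint (2024).

\bibitem{Jo} F. John, The ultrahyperbolic differential equation with four independent variables, {\em Duke Math. J.} {\bf 4} (1938), 300--322.

\bibitem{Kuo} T.-C. Kuo, On $C^0$-sufficiency of jets of potential functions, {\em Topology} {\bf 8} (1969), 167--171.

\bibitem{LW} X. Li and Z. Wang, Existence of embedded minimal tori in three-spheres with positive Ricci curvature, arXiv preprint (2024).

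\bibitem{MZ} R. Musina and F. Zuddas, Embedded loops in the hyperbolic plane with prescribed, almost constant curvature, arXiv preprint (2018).

\bibitem{Ta} F. Takens, The minimal number of critical points of a function on a compact manifold and the Lusternik--Schnirelman category, {\em Invent. Math.} {\bf 6} (1968), 197--244.

\bibitem{WZ} Z. Wang and X. Zhou, Existence of four minimal spheres in $S^3$ with a bumpy metric, arXiv preprint (2023).

\bibitem{W89} B. White, Every three-sphere of positive Ricci curvature contains a minimal embedded torus, {\em Bull. Amer. Math. Soc.} {\bf 21} (1989), 71--75.

\bibitem{W91} B. White, The space of minimal submanifolds for varying Riemannian metrics, {\em Indiana Univ. Math. J.} {\bf 40} (1991), 161--200.

\bibitem{Ye} R. Ye, Foliation by constant mean curvature spheres, {\em Pacific J. Math.} {\bf 147} (1991), 381--396.

\end{thebibliography}

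\end{document}
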